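\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\DeclareMathOperator{\length}{length}

\newcommand{\Q}{\ensuremath{\mathbb{Q}}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\rup}[1]{\lceil #1 \rceil}
\newcommand{\rdn}[1]{\lfloor #1 \rfloor}
\newcommand{\para}[1]{\par\vspace{6pt}{\bf (#1)}}

\begin{document}

\title[A short proof of Ma\c{s}ek's criterion]{A short proof of Ma\c{s}ek's
very ampleness criterion for surfaces with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma\c{s}ek found numerical conditions on a \Q-divisor $M$ on a smooth complex
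projective surface $S$ which make $K_S+\rup{M}$ very ample. We prove his
theorem, under weaker hypotheses, by a short argument which treats pairs of
points and tangent directions together. It applies the vanishing theorem once
and involves no multiplicities or thresholds. In \S 3 we test the bounds on
two examples.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\subsection*{Contents}

\begin{enumerate}
  \item[0.] Introduction
  \item[1.] A divisor of small degree
  \item[2.] Separation of points and tangent directions
  \item[3.] Examples
\end{enumerate}

\subsection*{Notations}

\begin{tabbing}
99\=99999999999999\=9999999999999999999999999999\kill
  \>$\rup{\cdot}$, $\rdn{\cdot}$ \> round-up, round-down \\
  \>$f^*$, $f_*$    \> pull-back, push-forward \\
  \>$\I_Z$          \> ideal sheaf of a subscheme $Z$ \\
  \>$Z\cap C$       \> scheme-theoretic intersection \\
  \>$\omega_C$      \> dualizing sheaf of a curve $C$ \\
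  \>\Q-effective    \> \Q-linearly equivalent to an effective \Q-divisor
\end{tabbing}


\section{Introduction}

Let $M$ be a \Q-divisor on a smooth complex projective surface $S$, and put
$B=\rup{M}-M$. The coefficients of the \emph{boundary} $B$ lie in $[0,1)$.
We are concerned with the following question:
\begin{center}
\emph{Which numerical conditions on $M$ make $|K_S+B+M|$ very ample?}
\end{center}
For $B=0$ the standard answer is Reider's theorem \cite{rei}. That theorem
cannot simply be applied to $\rup{M}$, which may fail to be nef even when $M$
is ample. Ein and Lazarsfeld \cite{el} obtained a base-point-freeness
criterion in terms of $M$, and Ma\c{s}ek did the same for very ampleness:

\begin{Theorem}[{\cite[Theorem 1]{mas}}]
Let $\beta_2\geq 2$ and $\beta_1\geq \beta_2/(\beta_2-1)$ be real numbers.
If $M^2>2(\beta_2)^2$, and $M\cdot C\geq 2\beta_1$ for all irreducible curves
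$C\subset S$, then $|K_S+B+M|$ is very ample.
\end{Theorem}

We say that $|K_S+B+M|$ \emph{separates} a finite subscheme $Z\subset S$ if
the restriction map $H^0(S,K_S+B+M)\to H^0(Z,\Ocal_Z(K_S+B+M))$ is onto.
Very ampleness amounts to separating all subschemes of length $2$. We will
prove the following more precise statement.

\begin{Theorem}
Let $Z\subset S$ be a subscheme of length $d\in\{1,2\}$, and let $t$ be a real
number with $0<t\leq\frac12$. Suppose that
\begin{enumerate}
  \item[(0.1)] $t(1-t)\,M^2>d$,
  \item[(0.2)] $(1-t)\,M\cdot C\geq\length(Z\cap C)$ for all irreducible
               curves $C\subset S$.
\end{enumerate}
Then $|K_S+B+M|$ separates $Z$.
\end{Theorem}

To deduce Theorem 1, take $t=1/\beta_2$. Its hypotheses give
\[
  t(1-t)M^2>2(\beta_2-1)\geq 2,\qquad
  (1-t)M\cdot C\geq 2\beta_1\,\frac{\beta_2-1}{\beta_2}\geq 2,
\]
so Theorem 2 applies to every $Z$ of length $2$. The choice $t=\frac13$ gives:

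\begin{Corollary}
If $M^2>9$ and $M\cdot C\geq3$ for all irreducible curves $C$, then
$|K_S+\rup{M}|$ is very ample. This applies to $M=a\Lambda$, where $\Lambda$
is an ample integral divisor and $a>3$ is rational.
\end{Corollary}

The corresponding bound in \cite[Corollary 2]{mas} is $a>2+\sqrt2$.

\vspace{6pt}

Ma\c{s}ek's proof scales a very singular divisor until a critical curve
appears. Points and tangent directions need separate arguments, and each
argument branches according to the multiplicity of $B$ and the position and
singularities of the critical curve.

A second method goes back to Miyaoka \cite{miy} and Sakai \cite{sak2}; see
\cite{yz} for a recent account. One blows up $Z$, takes a Zariski
decomposition, and discards components of the negative part for as long as a
certain $H^1$ remains zero. It was developed further by Kawachi and Ma\c{s}ek
\cite{km} and by Enokizono \cite{eno}. The work closest to ours is that of Ye,
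Zhang and Zhu \cite{yzz}, who extend Sakai's theorem to \Q-divisors and use it
to refine the results of \cite{el} and \cite{mas}. Langer \cite{lan} obtains
Reider-type theorems on log surfaces from a version of Bogomolov's instability
theorem.

We borrow the Zariski decomposition and the discarding of components from
Miyaoka and Sakai, but we change the order of the steps. In their method the
components are discarded on the blow-up, and the resulting inequalities are
then carried down to $S$. When $B=0$ it is enough to carry down their sum.
With a boundary the components have to be weighted differently, and the
individual inequalities depend on the multiplicities of the curves and on the
coefficients of the exceptional divisors. We instead bound the degree of the
whole negative part first, leave the blow-up at once, and discard components
\emph{on $S$, keeping the ideal of $Z$ in the sheaf}. The only local quantity
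that then appears is $\length(Z\cap C)$, whatever the singularities of $C$ and
$B$ may be. This is why there are no cases to distinguish.

Our contribution is this proof; we claim no priority for the numerical bounds.
No Reider-type, Sakai-type or instability theorem is assumed. We do not pursue
the local variants in \cite{mas}, whose hypotheses depend on the
multiplicities of $B$.

\vspace{6pt}

In \S 1 we construct a divisor of small degree for which a vanishing statement
holds. In \S 2 we discard its components and prove Theorem 2. The examples are
in \S 3. The remarks and examples are not needed for the proof.


\section{A divisor of small degree}

{\bf (1.1)} In \S\S 1--2 we keep the hypotheses of Theorem 2. In particular
$M$ is nef, by (0.2), and $M^2>0$, by (0.1). Put $L=B+M=\rup{M}$. For an
integral divisor $\Gamma\geq0$ on $S$, let
\[
  \Fcal_\Gamma=\bigl(\I_Z\cap\Ocal_S(-\Gamma)\bigr)\otimes\Ocal_S(K_S+L)
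\]
be the sheaf of sections of $K_S+L$ which vanish on both $Z$ and $\Gamma$.

\para{1.2} We use three classical facts about a smooth complex projective
surface $X$.

\vspace{4pt}

{\bf (1.2.1)} \emph{Kawamata--Viehweg vanishing.} If $P$ is a nef \Q-divisor
with $P^2>0$, then $H^1(X,K_X+\rup{P})=0$. On a surface no normal crossing
hypothesis is needed; see \cite{sak1} or \cite[Lemma 1.1]{el}.

\vspace{4pt}

{\bf (1.2.2)} \emph{Hodge index and Riemann--Roch.} Let $H$ and $V$ be
\Q-divisors, with $H$ nef and $H^2>0$. Then:

{\bf (a)} $(H\cdot V)^2\geq H^2\,V^2$;

{\bf (b)} if $V^2>0$ and $H\cdot V>0$, then $V$ is \Q-effective.

\noindent (In (b), for large and divisible $n$ we have $H\cdot(K_X-nV)<0$,
hence $h^2(nV)=0$ and $h^0(nV)\geq\chi(nV)>0$.)

\vspace{4pt}

{\bf (1.2.3)} \emph{Zariski decomposition} (\cite{zar}, \cite{bau}). A
\Q-effective \Q-divisor is a sum $P+N$ of \Q-divisors with $P$ nef, $N$
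effective, $P\cdot N=0$ and $N^2\leq0$.

\begin{Proposition}
There is an effective \Q-divisor $D$ on $S$ such that
\[
  M\cdot D<tM^2\qquad\text{and}\qquad H^1(S,\Fcal_{\rdn{B+D}})=0.
\]
\end{Proposition}

\noindent{\bf Proof of Proposition 4.}

\para{1.3} Blow up a point of $Z$. If $d=2$, blow up also the point of the new
surface given by the other point of $Z$, or by the tangent direction of $Z$.
Let $f:X\to S$ be the resulting morphism, and let $E$ be the sum of the total
transforms of the $d$ exceptional curves. Then
\begin{equation*}
  K_X=f^*K_S+E,\qquad E^2=-d,\qquad f_*\Ocal_X(-E)=\I_Z.  \tag{1.3.1}
\end{equation*}
Put $H=f^*M$. We have $H\cdot(H-2E)=M^2>0$, and (0.1) gives
\begin{equation*}
  (H-2E)^2=M^2-4d>(1-2t)^2M^2\geq0.                       \tag{1.3.2}
\end{equation*}
Thus $H-2E$ is \Q-effective, by (1.2.2)(b). Write $H-2E=P+N$ as in (1.2.3),
and note that $P^2\geq P^2+N^2=(H-2E)^2>0$. We take $D=f_*N$.

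\para{1.4} \emph{The degree of $D$.} Since $P\cdot N=0$, we have
\[
  (P-N)^2=(P+N)^2>(1-2t)^2M^2\qquad\text{and}\qquad P\cdot(P-N)=P^2>0.
\]
So $P-N$ is \Q-effective, by (1.2.2)(b), and therefore $H\cdot(P-N)\geq0$.
Now (1.2.2)(a) yields
\[
  (1-2t)M^2<H\cdot(P-N)=H\cdot(P+N)-2H\cdot N=M^2-2M\cdot D,
\]
that is, $M\cdot D<tM^2$. (This is a variant of the bigness argument in
\cite{sak2}, applied to $N$ itself.)

\para{1.5} \emph{The vanishing.} The divisor $\Theta=\rdn{f^*B+N}$ is
effective, and $f_*\Theta=\rdn{B+D}$. From $P=f^*L-2E-(f^*B+N)$ we get
\[
  K_X+\rup{P}=f^*(K_S+L)-E-\Theta.
\]
By (1.3.1), $\Gcal=f_*\Ocal_X(K_X+\rup{P})$ is therefore a subsheaf of
$\Fcal_{\rdn{B+D}}$, and the two sheaves agree away from $Z$. The quotient has
finite support, so $H^1(S,\Gcal)$ maps onto $H^1(S,\Fcal_{\rdn{B+D}})$. On the
other hand, the Leray spectral sequence embeds $H^1(S,\Gcal)$ in
$H^1(X,K_X+\rup{P})$, which is zero by (1.2.1). \qed


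\section{Separation of points and tangent directions}

{\bf (2.1)} From here on we work on $S$. The next statement says when a
component of $\Gamma$ can be discarded. The comparison of Euler
characteristics in its proof is the one used in \cite[Theorem 1.1]{cfhr}; we
need it only on an integral curve.

\begin{Proposition}
Let $\Gamma\geq0$ be an integral divisor with $H^1(S,\Fcal_\Gamma)=0$, and let
$C$ be an irreducible component of $\Gamma$. If
$(L-\Gamma)\cdot C>\length(Z\cap C)$, then $H^1(S,\Fcal_{\Gamma-C})=0$.
\end{Proposition}

\begin{proof}
By adjunction, the restriction of $\Ocal_S(K_S+L-\Gamma+C)$ to $C$ is
$\Lcal=\omega_C\otimes\Ocal_C(L-\Gamma)$. Let $\Qcal\subset\Lcal$ be the image
of the subsheaf $\Fcal_{\Gamma-C}$. The kernel of the restriction map is
$\Ocal_S(K_S+L-\Gamma)$, which meets $\Fcal_{\Gamma-C}$ in $\Fcal_\Gamma$. So
we have an exact sequence
\[
  0\lra\Fcal_\Gamma\lra\Fcal_{\Gamma-C}\lra\Qcal\lra0,
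\]
and it is enough to prove that $H^1(C,\Qcal)=0$. Since
$\Qcal\supset\I_Z\cdot\Lcal$,
\[
  \chi(\Qcal)\geq\chi(\omega_C)+(L-\Gamma)\cdot C-\length(Z\cap C)
  >\chi(\omega_C).
\]
Both $\Qcal$ and $\omega_C$ are torsion-free of rank one on the integral curve
$C$. A nonzero map $\Qcal\to\omega_C$ would thus be injective with cokernel of
finite length, giving $\chi(\Qcal)\leq\chi(\omega_C)$. Hence there is no such
map, and $H^1(C,\Qcal)=0$ by Serre duality.
\end{proof}

\noindent{\bf Proof of Theorem 2.}

\para{2.2} Take $D$ as in Proposition 4. Among the integral divisors $\Gamma$
with $0\leq\Gamma\leq\rdn{B+D}$ and $H^1(S,\Fcal_\Gamma)=0$, choose a minimal
one. By Proposition 5 and (0.2), every component $C$ of $\Gamma$ satisfies
\begin{equation*}
  (L-\Gamma)\cdot C\leq\length(Z\cap C)\leq(1-t)\,M\cdot C.  \tag{2.2.1}
\end{equation*}

Write $\Gamma-B=A-A'$, where $A$ and $A'$ are effective \Q-divisors without
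common components. Then $A\leq D$. Also, $A$ has the same components as
$\Gamma$, because the coefficients of $B$ lie in $[0,1)$. Since
$L-\Gamma=M-A+A'$ and $A'\cdot A\geq0$, summing (2.2.1) with the coefficients
of $A$ gives
\[
  M\cdot A-A^2\leq(L-\Gamma)\cdot A\leq(1-t)\,M\cdot A.
\]
Together with (1.2.2)(a), this shows that
\[
  t\,M\cdot A\leq A^2\leq\frac{(M\cdot A)^2}{M^2}.
\]
But $0\leq M\cdot A\leq M\cdot D<tM^2$. Hence $M\cdot A=0$.

\para{2.3} Every component $C$ of $\Gamma$ now has $M\cdot C=0$, so it is
disjoint from $Z$, by (0.2). (In the situation of Theorem 1, simply
$\Gamma=0$.) Therefore the sequence
\[
  0\lra\Fcal_\Gamma\lra\Ocal_S(K_S+L-\Gamma)\lra\Ocal_Z(K_S+L)\lra0
\]
is exact. As $H^1(S,\Fcal_\Gamma)=0$, every section of $\Ocal_Z(K_S+L)$ lifts
to $H^0(S,K_S+L-\Gamma)\subset H^0(S,K_S+L)$. This proves Theorem 2, and with
it Theorem 1. \qed

\begin{Remark}
Of the Zariski decomposition we used only that $P$ is nef, $P^2>0$, $N\geq0$
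and $P\cdot N=0$. Bauer's idea \cite{bau} gives this much in a few lines. By
(1.3.2) and (1.2.2)(b), for a small rational $\epsilon>0$ the divisor
$(1-\epsilon)H-2E$ is \Q-linearly equivalent to some $G\geq0$. Consider the
real divisors $N$ with $0\leq N\leq G$ for which $P=H-2E-N$ is nef.
Numerically $P$ is $\epsilon H+(G-N)$, so nefness need only be tested on the
components of $G$. These $N$ thus form a compact rational polytope, which
contains $G$. Take a vertex with the least sum of coefficients. Then
$P\cdot C=0$ for each component $C$ of $N$, since otherwise its coefficient
could be lowered. Finally,
$P^2\geq\epsilon H\cdot P\geq\epsilon^2H^2>0$.
\end{Remark}

\begin{Remark}
With two more standard results, the same proof gives Theorem 2 for every
length $d$. Suppose that $Z$ is not separated. Trivialize $K_S+L$ on $Z$, and
choose a linear form $\xi\neq0$ on $\Ocal_Z$ which kills all global sections.
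Dividing $\Ocal_Z$ by the largest ideal contained in $\ker\xi$ preserves
(0.1), (0.2) and the failure of separation. So we may assume that the pairing
$\xi(ab)$ is nondegenerate. Then $Z$ is Gorenstein of codimension two, hence a
local complete intersection \cite[Corollary 21.20]{eis}. Let $f:X\to S$ be a
sequence of point blow-ups over $Z$ with $\I_Z\Ocal_X=\Ocal_X(-E)$. The number
$-E^2$ is the sum of the Samuel multiplicities of $\I_Z$, which for a local
complete intersection is $d$. Skoda's theorem \cite[Theorem 9.6.21]{laz} gives
$f_*\Ocal_X(K_X-f^*K_S-2E)\subset\I_Z$. These two facts replace (1.3.1) in
\S 1, and \S 2 is unchanged. So $Z$ is separated after all.
\end{Remark}


\section{Examples}

{\bf (3.1)} Let $S=\mathbb{P}^2$, and let $M$ be three times a line. For $d=2$
and $t=\frac13$, condition (0.2) holds and $t(1-t)M^2=2$, but $K_S+M$ is
trivial. So the inequality (0.1) has to be strict, and the bounds $M^2>9$ and
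$a>3$ in Corollary 3 cannot be lowered.

\para{3.2} Let $S$ be the Hirzebruch surface with fiber $F$ and negative
section $G$, where $G^2=-n\leq-1$. In \cite[\S 4]{mas}, the classical fact that
$G+(n+1)F$ is very ample is recovered from criteria involving the
multiplicities of a boundary. Theorem 2 gives it with no local computation.
Put
\[
  \epsilon=\frac1{n+1},\qquad M=(2+\epsilon)G+(2n+3)F,\qquad t=\frac1{2n+3}.
\]
Since $K_S\sim-2G-(n+2)F$, we have $K_S+\rup{M}\sim G+(n+1)F$. Moreover
$M\cdot F=M\cdot G=2+\epsilon$, and $(1-t)(2+\epsilon)=2$. Every curve is
linearly equivalent to a nonnegative integral combination of $F$ and $G$, so
(0.2) holds for all $Z$ of length $2$. So does (0.1), because
$M^2=(2+\epsilon)(2n+5+\epsilon)$ and hence
\[
  t(1-t)M^2=\frac{2(2n+5+\epsilon)}{2n+3}>2.
\]
Theorem 1 does not apply to this $M$: its condition on $M\cdot F$ forces
$\beta_2\geq2n+3$, while $M^2<2(2n+3)^2$.


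\end{document}
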